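\documentclass[reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathsf{p}}
\newcommand{\oq}{\mathsf{q}}
\newcommand{\otq}{\tilde{\mathsf{q}}}

\begin{document}

\title{Gluon scattering in non-chiral strong fields,\\ and graviton MHV scattering without tail terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a formula for tree-level gluon scattering, at any multiplicity and for any helicities, in an arbitrary Cartan-valued sandwich plane wave. The wave is treated exactly and may be real. The formula is a sum over trees of dressed Parke-Taylor factors, with one lightfront integral per vertex. On self-dual waves it gives the N$^k$MHV amplitude with $k+1$ integrals, where the conjectured twistor formula has $2k+1$. We prove that $k+1$ is minimal, and that the minimum for $n$ gluons in a real wave is $n-2$. In a real impulsive wave, the splitting of one gluon into any number of gluons of the same helicity is a single determinant. In gravity, we show that the MHV amplitude on a self-dual plane wave equals a flat-space amplitude at shifted momenta times one scalar integral, with no sum over tails.
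\end{abstract}

\maketitle

\section{Introduction}

In a trivial background, tree-level scattering is understood at all multiplicities. The maximal helicity violating (MHV) amplitudes are given by the Parke-Taylor formula for gluons~\cite{PT} and by the Hodges determinant for gravitons~\cite{Hodges}. The other gluon amplitudes follow by joining MHV vertices with scalar propagators~\cite{CSW}. Much less is known in a strong background, even in the plane waves used to model intense lasers and gravitational radiation.

Adamo, Mason and Sharma obtained all-multiplicity MHV amplitudes on self-dual plane waves (SDPWs)~\cite{AMS}. Their gluon formula is a Parke-Taylor factor times one lightfront integral. Their graviton formula integrates a sum of time-dependent determinants, indexed by configurations of gravitational tails. They later extended both to self-dual radiative backgrounds and conjectured N$^k$MHV formulae, which have $2k+1$ residual integrals on a SDPW~\cite{AMSglue,AMSgrav}. The MHV rules of~\cite{AMSglue} give the same count. Further extensions cover form factors~\cite{BM}, self-dual dyons and self-dual black holes~\cite{ABMS}.

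All of these backgrounds are chiral, and hence complex in Lorentzian signature. Removing this restriction was posed as a problem in~\cite{AMS}. On non-chiral plane waves, explicit gluon amplitudes are known at three and four points~\cite{ACMN}. The all-multiplicity results known to us there are soft theorems~\cite{Klisch}, worldline formulae for photons attached to a charged line~\cite{CEIR}, the factorisation of QED diagrams~\cite{Hartin}, and a double copy of the coherent state expansion~\cite{IL}.

Does the Parke-Taylor structure survive without self-duality? We show that it does: one further family of Parke-Taylor vertices gives the whole tree-level gluon S-matrix on a general plane wave (Theorem~\ref{main}). We then find exactly how many lightfront integrals are needed (Theorem~\ref{count}) and evaluate an infinite family of amplitudes on real impulsive waves (Theorem~\ref{imp}). Finally, we reduce the graviton amplitude of~\cite{AMS,AMSgrav} to one determinant that is independent of the wave profile (Theorem~\ref{grav}).

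The gluon derivation builds on the canonical transformation of Mansfield and of Gorsky and Rosly~\cite{Mansfield,GR}, whose coefficients and vertices in a trivial background were found in~\cite{EM,Fu}. We express it through a holomorphic frame, as in the perturbiner and twistor approaches~\cite{RS,Mason}. In a non-chiral wave the transformation depends on lightfront time, and this dependence produces the new vertices.

\section{The backgrounds}

Write $u=x^-$ for lightfront time, so that $\d s^2=2(\d x^+\d u-\d z\,\d\tilde z)$. A Yang-Mills plane wave is
\begin{equation}\label{bg}
A=-f(u)\,\d\tilde z-\tilde f(u)\,\d z\,,
\end{equation}
where $f,\tilde f$ are smooth and valued in the complexified Cartan subalgebra. We impose the sandwich condition that $\dot f$ and $\dot{\tilde f}$ have compact support. The constant values before and after the wave may differ, so memory is allowed. The wave is real if $\tilde f=\bar f$, and self-dual if $\tilde f=0$. Colour-ordered tree amplitudes do not depend on the gauge group, so we work with U$(N)$ and set the coupling to one.

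In gravity we consider the SDPW
\begin{equation}\label{metric}
\d s^2=2\left(\d x^+\d u-\d z\,\d\tilde z+f(u)\,\d\tilde z^2\right),
\end{equation}
with $f$ a scalar function and $\ddot f$ compactly supported. In both theories we set $\Phi(u)=\int_0^u f$.

\section{Plane wave kinematics}

\paragraph{Yang-Mills}
Gluon $i$ has conserved momenta $(p_i,\kappa_i,\tilde\kappa_i)$ conjugate to $(x^+,z,\tilde z)$. Its colour $T_i$ has charge $e_i$, meaning $[H,T_i]=(e_i\cdot H)T_i$ for $H$ in the Cartan subalgebra. These momenta and charges sum to zero. All labels are taken outgoing, so an incoming gluon has $p_i<0$. Define
\begin{equation}\label{dress}
\begin{aligned}
q_i&=\kappa_i+e_i\cdot\tilde f\,, &\quad \zeta_i&=q_i/p_i\,,\\
\tilde q_i&=\tilde\kappa_i+e_i\cdot f\,, & E_i&=\zeta_i\,\tilde q_i\,.
\end{aligned}
\end{equation}
The dressed null momentum factorises into spinors~\cite{AI}, which we scale to be $\Lambda_i=(1,\zeta_i)$ and $\tilde\Lambda_i=(p_i,\tilde q_i)$. Their brackets are
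\begin{equation}
\langle i\,j\rangle=\zeta_{ij}:=\zeta_i-\zeta_j\,,\qquad [i\,j]=\tilde q_ip_j-p_i\tilde q_j\,.
\end{equation}
In a real wave both brackets depend on $u$.

We use the gauge $A_+=0$. A positive helicity gluon is normalised by $\delta A_z=p_iT_i\e^{\im\phi_i}$, and a negative helicity gluon by $\delta A_{\tilde z}=p_i^{-1}T_i\e^{\im\phi_i}$, where
\[
\phi_i=p_ix^++\kappa_iz+\tilde\kappa_i\tilde z+\int_0^uE_i\,.
\]

For a non-empty proper subset $J$ of the gluons, let $p_J,\kappa_J,\tilde\kappa_J,e_J$ be the sums over $J$, and define $\zeta_J,E_J$ from these by \eqref{dress}. Passing to the complement of $J$ preserves $\zeta_J$ and reverses the sign of $E_J$. We call the kinematics \emph{generic} if:
\begin{enumerate}
\item[(i)] Every $p_J$ is non-zero.
\item[(ii)] Before and after the wave, no non-trivial sum $\sum_J\nu_JE_J$ vanishes, where $J\subset\{1,\dots,n-1\}$ and $\nu_J\in\{0,\pm1,\pm2\}$.
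\item[(iii)] $\zeta_I(u)\neq\zeta_J(u)$ for all $u$, whenever $I,J$ are disjoint and $I\cup J$ is proper.
\end{enumerate}
For any given wave these conditions exclude a set of measure zero. For (ii), the $E_J$ are linearly independent functions, since their poles lie on distinct hyperplanes $p_J=0$. For (iii), the complex number $\kappa_I/p_I-\kappa_J/p_J$ only has to avoid a compact smooth curve.

Outside the wave, our integrands are sums of exponentials with non-zero frequencies. We integrate them by discarding the endpoint at infinity. This is the $\im\epsilon$ prescription for real frequencies, and its analytic continuation for complex ones.

\paragraph{Gravity}
On \eqref{metric} the same notation applies, with $q_i=\kappa_i$ and $\tilde q_i=\tilde\kappa_i+\kappa_if$. The total lightfront energy is
\begin{equation}\label{WQ}
\begin{gathered}
\sum_iE_i=W+Qf(u)\,,\\
W=\sum_i\zeta_i\tilde\kappa_i\,,\qquad Q=\sum_ip_i\zeta_i^2\,.
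\end{gathered}
\end{equation}
Its primitive $Wu+Q\Phi$, the Volkov exponent, can be quadratic outside the wave. We take the ends of the $u$ contour in directions where $\e^{\im(Wu+Q\Phi)}$ decays. For a linear exponent this is the previous prescription.

\section{Amplitudes}

We omit the three momentum conserving delta functions and the overall normalisation of the action. The results are stated here and proved in Sec.~\ref{proofs}.

\subsection{Gluon amplitudes}

A \emph{diagram} is a planar tree with external legs $1,\dots,n$ in cyclic order and vertices of valence at least three. Each half-edge at a vertex carries a helicity. External legs carry their own, and the two halves of an internal edge carry opposite ones. Every vertex must have either one or two negative half-edges.

A vertex $v$ of valence $m$ divides the gluons into consecutive blocks $J_1,\dots,J_m$, one for each half-edge. Set
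\begin{equation}
Q_v=\sum_{r=1}^m e_{J_r}\zeta_{J_r}\,,\qquad \cF_v(u)=\int_0^u\sum_{r=1}^mE_{J_r}\,,
\end{equation}
and define
\begin{equation}\label{vertex}
V_v(u)=\frac{N_v}{\zeta_{J_1J_2}\,\zeta_{J_2J_3}\cdots\zeta_{J_mJ_1}}\,,
\end{equation}
with numerator
\begin{equation}\label{num}
N_v=\begin{cases}
\zeta_{J_rJ_s}^4 & \text{if half-edges $r,s$ are negative,}\\[2pt]
-\im\,Q_v\cdot\dot{\tilde f} & \text{if only one half-edge is negative.}
\end{cases}
\end{equation}
For an internal edge $vw$, let $p_{vw}=p_J$, where $J$ is the set of gluons on the side of $w$.

\begin{theorem}\label{main}
For every wave \eqref{bg}, every $n\geq3$, all helicities and generic kinematics, the colour-ordered tree amplitude is
\begin{multline}\label{master}
\cA_n=\sum_{\rm diagrams}\int\prod_v\d u_v\,V_v(u_v)\,\e^{\im\cF_v(u_v)}\\
\times\prod_{{\rm edges}\ vw}\frac{\theta\big(p_{vw}(u_w-u_v)\big)}{\im\,|p_{vw}|}\,.
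\end{multline}
\end{theorem}

The sum is finite, and each term is exact in the background. Suppose $n_-$ gluons have negative helicity. Counting negative half-edges shows that every diagram has exactly $n_--1$ two-minus vertices. It has at most $n-2$ vertices in total. In particular, amplitudes with all helicities equal vanish. The one-minus vertices are supported inside the wave, and they alone build the single-minus amplitudes.

On a SDPW the one-minus vertices vanish and every $\zeta_J$ is constant. The Parke-Taylor factors then leave the integrals, and
\begin{equation}\label{sdphase}
\cF_v=W_vu+Q_v\cdot\Phi(u)\,,\qquad W_v=\sum_r\zeta_{J_r}\tilde\kappa_{J_r}\,.
\end{equation}
The N$^k$MHV amplitude, for which $n_-=k+2$, thus has $k+1$ integrals. The case $k=0$ is the gluon formula of~\cite{AMS}. In a trivial background each relative time integral gives a scalar propagator, and we recover the rules of~\cite{CSW}.

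Two checks test the new vertex. At three points, with gluon 3 negative,
\[
V=\im(p_1+p_2)\,\partial_u\frac1{\zeta_{12}}\,,\qquad \dot\cF=\frac{\zeta_{12}\,[1\,2]}{p_1+p_2}\,.
\]
Integration by parts gives $\int\d u\,[1\,2]\,\e^{\im\cF}$, which is the cubic Feynman vertex.

At four points, take helicities $(--++)$ on an anti-self-dual wave, $f=0$. The trivalent two-minus vertex, with its phase, is then a total derivative. After integrating it, and integrating the other vertex by parts, the three exchange diagrams become multiples of $\dot\cF/\zeta_{23}$, $\dot\cF/\zeta_{34}$ and $\dot\cF/\zeta_{41}$. They cancel the three poles of the quartic vertex. The sum has degree zero in the $\zeta_i$, so it is a constant, which can be evaluated at $\dot\cF=0$. The result is
\[
\frac{[3\,4]^4}{[1\,2][2\,3][3\,4][4\,1]}\int\d u\,\e^{\im\cF}\,,
\]
the parity conjugate of the formula of~\cite{AMS}.

\subsection{The number of integrals}

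An \emph{$r$-fold representation} of an amplitude on a class of waves is a finite sum of integrals, each over at most $r$ lightfront times. The integrands may depend on the wave through $f,\tilde f$, their derivatives, and the primitives of $f$, $\tilde f$ and $f\otimes\tilde f$. These quantities may be sampled at the integration times and asymptotically. Further integrals over auxiliary variables are allowed and are not counted.

\begin{theorem}\label{count}
Suppose that every $e_i\neq0$ and that both helicities occur. For almost all kinematics, the least $r$ for which $\cA_n$ has an $r$-fold representation is $n_--1$ on self-dual waves (for $n_-\geq2$), and $n-2$ on real waves.
\end{theorem}

Formula \eqref{master} attains both minima. In particular, the single integral found in~\cite{AMS} cannot persist on general real waves beyond three points.

\subsection{Impulsive waves}

Let $f,\tilde f$ jump at $u=0$ between constant values labelled `in' and `out'. Let gluon $n$ be incoming, and let gluons $1,\dots,n-1$ be outgoing with positive helicity. For $1\leq j,l\leq n-1$ put
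\begin{equation}
\begin{gathered}
P_j=\sum_{i\leq j}p_i\,,\qquad d_j=\sum_{i\leq j}p_i\,\big(\zeta^{\rm in}_i-\zeta^{\rm in}_n\big)\,,\\
G_{jl}=\min(P_j,P_l)-\frac{P_jP_l}{P_{n-1}}\,.
\end{gathered}
\end{equation}

\begin{theorem}\label{imp}
For any impulsive wave, real or complex, and generic kinematics of this kind,
\begin{equation}\label{impdet}
\cA_n(1^+,\dots,(n-1)^+,n^-)=-\im p_n\det\left(\frac{\delta_{jl}}{\zeta^{\rm out}_{j,j+1}}-\frac{G_{jl}}{d_j}\right),
\end{equation}
where the determinant runs over $1\leq j,l\leq n-2$.
\end{theorem}

Summation by parts gives $\sum_lG_{jl}\,\zeta^{\rm in}_{l,l+1}=d_j$. If there is no jump, the matrix therefore has the null vector $(\zeta_{l,l+1})$, and the amplitude vanishes as it should.

\subsection{Graviton amplitude}

Assume $Q\neq0$. By \eqref{WQ}, there is one value of the profile at which the dressed graviton momenta conserve all four components:
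\begin{equation}
f_*=-W/Q\,.
\end{equation}
It depends only on the external momenta, and the wave need not attain it. Let gravitons 1 and 2 have negative helicity, and put $\rho_i=\langle1\,i\rangle\langle2\,i\rangle$. For $i,j\geq3$ define
\begin{equation}\label{Lap}
\begin{aligned}
\mathbb{L}_{ij}(s)&=-\frac{\tilde\kappa_ip_j-p_i\tilde\kappa_j}{\zeta_{ij}}-s\,p_ip_j\qquad(i\neq j)\,,\\
\mathbb{L}_{ii}(s)&=-\sum_{j\geq3,\,j\neq i}\mathbb{L}_{ij}(s)\,\frac{\rho_j}{\rho_i}\,.
\end{aligned}
\end{equation}
Up to sign, this is the Hodges matrix for momenta dressed by the constant profile $f=s$. Let
\begin{equation}
\cT(s)=\rho_3^{-2}\,\det\big(\mathbb{L}_{ij}(s)\big)_{4\leq i,j\leq n}\,.
\end{equation}

\begin{theorem}\label{grav}
The $n$-graviton MHV tree amplitude on \eqref{metric} is
\begin{equation}\label{gr}
\mathcal{M}_n=\langle1\,2\rangle^6\,\cT(f_*)\int\d u\;\e^{\im(Wu+Q\Phi(u))}\,.
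\end{equation}
\end{theorem}

The prefactor is the flat-space MHV amplitude for the null momenta dressed by $f_*$, which sum to zero. It therefore has the permutation symmetry of that amplitude and obeys the flat-space KLT relations~\cite{KLT}. All dependence on the wave sits in the scalar integral. That integral is the gluon one with $e_i$ replaced by $\kappa_i$, the exchange of charge for momentum seen at three points in~\cite{ACMN}.

\section{Derivations}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

Introduce commuting parameters with $\varepsilon_i^2=0$. We expand each fluctuation in modes labelled by the non-empty proper subsets $J$. Mode $J$ is proportional to $\prod_{i\in J}\varepsilon_i$, carries the conserved momenta and charge of $J$, and has arbitrary dependence on $u$. Tree-level perturbation theory is governed by the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in the action. Each of its terms is evaluated on a partition of the gluons, so (i) and (iii) make all denominators below non-zero.

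\paragraph{The light-cone action}
Write $A_z=-\tilde f+a$, $A_{\tilde z}=-f+\tilde a$ and $A_-=\alpha$. With $D=\partial-\im[A,\cdot\,]$, set
\[
X=\partial_+^{-1}D_{\tilde z}\partial_+a\,,\qquad Y=\partial_+^{-1}D_z\partial_+\tilde a\,.
\]
The Bianchi identity gives $F_{z\tilde z}=Y-X$. Up to total derivatives, $-\frac14\tr F^2$ is then
\[
\tr\Big[\tfrac12(\partial_+\alpha)^2-\partial_+\alpha\,(X+Y)+\tfrac12(X-Y)^2+2\,\partial_+\tilde a\,\dot a\Big].
\]
Eliminating $\alpha$ leaves $2\tr(\partial_+\tilde a\,\dot a-XY)$. Introduce the commuting derivations
\[
\op=-\im\partial_+\,,\quad \oq=-\im\partial_z+[\tilde f,\cdot\,]\,,\quad \otq=-\im\partial_{\tilde z}+[f,\cdot\,]\,,
\]
whose eigenvalues on mode $J$ are $p_J,q_J,\tilde q_J$. Put $\pi=\op\tilde a$ and $\cD=\oq-[a,\cdot\,]$. Dropping the overall factor of 2, the action is
\begin{equation}\label{lc}
S=\int\tr\Big[\im\,\pi\dot a+\big(\otq a-\op^{-1}[\tilde a,\op a]\big)\,\op^{-1}\cD\pi\Big].
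\end{equation}

\paragraph{The change of variables}
Let $b$ and $c$ be new fields. In this step and the next, numerical subscripts label their modes, and sums include a sum over all modes. Define
\begin{align}
h(\xi)&=1+\sum_{m\geq1}\frac{b_1\cdots b_m}{\zeta_{12}\cdots\zeta_{m-1,m}\,(\zeta_m-\xi)}\,,\label{h}\\
a&=\sum_{m\geq1}\frac{(p_1+\dots+p_m)\,b_1\cdots b_m}{\zeta_{12}\cdots\zeta_{m-1,m}}\,,\label{a}\\
\pi^{(l)}&=\sum\zeta_0^{\,l}\;h(\zeta_0)\,c_0\,h(\zeta_0)^{-1}\,,\qquad\pi=\pi^{(0)}\,.\label{pi}
\end{align}
The map $(b,c)\mapsto(a,\pi)$ is local in $u$. It is invertible, since its linear part is $(\op b,c)$ and the remaining terms involve only smaller subsets.

With $\zeta_{m+1}:=\xi$ we have
\[
\sum_{j=1}^mp_j(\zeta_j-\xi)=\sum_{j=1}^m(p_1+\dots+p_j)(\zeta_j-\zeta_{j+1})\,.
\]
Each term on the right cancels one denominator in \eqref{h} and splits the word in two. Hence
\begin{equation}\label{lax}
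(\oq-\xi\op)\,h=a\,h\,,\qquad \cD\pi^{(l)}=\op\,\pi^{(l+1)}\,.
\end{equation}
The second equation follows from the first because $(\oq-\zeta_0\op)c_0=0$.

Now consider
\[
\bar h(\xi)=1+\sum_{m\geq1}\frac{b_1\cdots b_m}{(\xi-\zeta_1)\,\zeta_{12}\cdots\zeta_{m-1,m}}\,.
\]
In $\bar h(\xi)h(\xi')$, put the $m+1$ splittings of a word over a common denominator. Their numerators are the successive differences of $\xi,\zeta_1,\dots,\zeta_m,\xi'$, and these add up to $\xi-\xi'$. Thus $\bar h=h^{-1}$, and
\begin{equation}\label{hh}
h(\xi)^{-1}h(\xi')=1+\sum_{m\geq1}\frac{(\xi-\xi')\,b_1\cdots b_m}{(\xi-\zeta_1)\zeta_{12}\cdots(\zeta_m-\xi')}\,.
\end{equation}
We can also insert a Cartan element $B$ at the splitting and commute it to the right. At $\xi'=\xi$ this gives
\begin{equation}\label{hBh}
h^{-1}Bh-B=\sum_{m\geq1}\frac{\sum_{j=1}^m(e_j\cdot B)(\xi-\zeta_j)\;b_1\cdots b_m}{(\xi-\zeta_1)\zeta_{12}\cdots(\zeta_m-\xi)}\,.
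\end{equation}

\paragraph{The vertices}
Let $\delta$ be either $\otq$ or $\partial_u$. Then $[\delta,\oq]=[B,\cdot\,]$, with $B=0$ in the first case and $B=\dot{\tilde f}$ in the second. Applying $\delta$ to \eqref{lax} at fixed $\xi$ gives
\begin{equation}\label{key}
h^{-1}(\delta a)h=(\oq-\xi\op)(h^{-1}\delta h)+h^{-1}Bh-B\,.
\end{equation}
Trace this against $c_0$. By momentum conservation, $\oq-\xi\op$ becomes $p_0(\xi-\zeta_0)$.

For words with $m\geq2$, condition (iii) makes $h^{-1}\delta h$ regular at $\xi=\zeta_0$, so the first term on the right vanishes there. By charge conservation, the numerator of \eqref{hBh} becomes $-\sum_{j=0}^m(e_j\cdot B)\zeta_j$. For $m=1$, the left side of \eqref{key} is simply $\op\,\delta b$. Since $\op^{-1}\cD\pi=\pi^{(1)}$, the first two terms of \eqref{lc} are
\begin{multline}\label{one}
\int\tr\big(\im\pi\dot a+\pi^{(1)}\otq a\big)=\int\tr\,c\,(\im\op\,\partial_u+\oq\otq)\,b\\
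+\sum_{m\geq2}\int\frac{-\im\sum_{j=0}^m(e_j\cdot\dot{\tilde f})\,\zeta_j}{\zeta_{01}\zeta_{12}\cdots\zeta_{m0}}\,\tr(c_0b_1\cdots b_m)\,.
\end{multline}
This is a free action plus the one-minus vertices of \eqref{num}.

For the last term of \eqref{lc}, note that $\op\cD\tilde a=\op\pi^{(1)}+[\tilde a,\op a]$. Integrating by parts and using \eqref{lax}, that term equals
\[
\int\tr\big(\pi^{(1)}-\cD\tilde a\big)\pi^{(1)}=\int\tr\big(\pi^{(1)}\pi^{(1)}-\pi^{(0)}\pi^{(2)}\big)\,.
\]
Substitute \eqref{pi} and symmetrise in the two $c$ modes. The result is
\[
-\frac12\sum\int(\zeta-\zeta')^2\,\tr\big[c\,h(\zeta)^{-1}h(\zeta')\,c'\,h(\zeta')^{-1}h(\zeta)\big].
\]
The term without any $b$ vanishes, because there $\zeta=\zeta'$. In every other term, \eqref{hh} supplies a cyclic denominator and a further factor $-(\zeta-\zeta')^2$. Each cyclic word occurs twice, which cancels the $\frac12$. These are the two-minus vertices of \eqref{num}.

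\paragraph{The amplitudes}
It remains to show that the change of variables preserves the S-matrix. It maps solutions to solutions. In either set of variables, a mode $I\subset\{1,\dots,n-1\}$ obeys
\begin{equation}\label{eom}
p_I(\im\partial_u+E_I)\,\psi_I=-\mathcal{J}_I\,.
\end{equation}
Here $\psi$ is $\op^{-1}a$ or $\pi$ in the old variables and $b$ or $c$ in the new ones. The source $\mathcal{J}_I$ is built from smaller subsets.

By induction on $|I|$, on either side of the wave $\psi_I$ is a finite sum of exponentials. Their frequencies are the sums $\sum_JE_J$ over the blocks of partitions of $I$. By (ii), only the one-block partition has frequency $E_I$. Write that term as $\beta_I^\pm\exp(\im\int_0^uE_I)$ for $u\to\pm\infty$.

For $|I|\geq2$, the Feynman boundary condition is $\beta_I^+=0$ if $p_I>0$, and $\beta_I^-=0$ if $p_I<0$. The amplitude is the integral of the last source against the wavefunction of gluon $n$. By \eqref{eom}, it is
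\begin{equation}\label{lsz}
\cA_n=-\im p_I\,(\beta_I^+-\beta_I^-)\,,\qquad I=\{1,\dots,n-1\}\,,
\end{equation}
where we take the coefficient of $T_1\cdots T_{n-1}$ in the field paired with gluon $n$.

The non-linear terms of \eqref{a} and \eqref{pi} have constant coefficients outside the wave. They therefore contribute only to partitions with two or more blocks. So the old and new fields have the same $\beta_I^\pm$, the same boundary conditions and the same amplitude.

The solution of \eqref{eom} with these boundary conditions is
\[
\psi_I(u)=\int\d u'\,\frac{\theta\big(p_I(u'-u)\big)}{\im|p_I|}\;\e^{\im\int_{u'}^uE_I}\,\mathcal{J}_I(u')\,.
\]
Iterating it with the vertices found above generates each diagram once. Splitting every propagator phase between its two endpoints produces the $\cF_v$, and \eqref{master} follows. \qed

\subsection{Proof of Theorem~\ref{count}}

Let $s=n_--1$ in the self-dual case and $s=n-2$ in the real case. Every contributing diagram has at most $s$ vertices, so \eqref{master} is an $s$-fold representation. We show that no $(s-1)$-fold representation exists.

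We first construct a chain diagram $\Gamma$ with $s$ vertices, each carrying an external gluon.

In the self-dual case, rotate the labels so that gluon $n$ is positive. The first vertex takes the gluons up to the second negative one. Each later vertex takes those up to the next negative one, and the last vertex also takes all that remain. Half-edges pointing forward along the chain are positive.

In the real case, rotate the labels so that gluons $n-1$ and $n$ have opposite helicities. Take the trivalent chain whose vertices carry $\{1,2\},\{3\},\dots,\{n-1,n\}$, or the single vertex if $n=3$. Give each forward half-edge the helicity opposite to that of an external gluon at its vertex.

Choose a real Cartan element $H$ with all $e_i\cdot H\neq0$, and evaluate $Q_v$ at zero background. The $\zeta_{J_r}$ at a vertex are constrained only by $\sum_rp_{J_r}\zeta_{J_r}=0$. So $Q_v\cdot H$ vanishes identically in them only if the vector $(e_{J_r}\cdot H)$ is proportional to $(p_{J_r})$. On $\Gamma$ the first vector is fixed and non-zero. Hence $Q_v\cdot H\neq0$ at every vertex of $\Gamma$, for almost all kinematics.

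Order the vertices of $\Gamma$ compatibly with its step functions. This is possible because a tree has no cycles. Choose disjoint intervals $0<U_1<\dots<U_s$ and complex test functions $\chi_l$ supported in $U_l$. For small real $t$ and signs $\sigma_l$, set
\[
f=tH\sum_{l=1}^s\sigma_l\,\dot\chi_l\,,\qquad \tilde f=0\ \text{ or }\ \tilde f=\bar f\,.
\]
The integral of $f$ across each interval is zero, and $f\otimes\tilde f$ does not depend on the signs. The allowed data at time $u$ therefore depend on $\sigma_l$ only if $u\in U_l$. Any $s-1$ times miss an interval, so an $(s-1)$-fold representation would imply
\begin{equation}\label{alt}
\sum_{\sigma}\sigma_1\cdots\sigma_s\,\cA_n=0\,.
\end{equation}

The coefficient of $t^s$ in \eqref{alt} is real-linear in each $\chi_l$. Rotating the phases of the $\chi_l$ separates its complex-linear and antilinear components, so each would vanish. Select the component that is linear in $\chi_l$ if the $l$-th vertex of $\Gamma$ is two-minus, and antilinear otherwise.

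Now compute this component from \eqref{master}. Only diagrams with exactly one vertex in each interval survive the sum over signs. One-minus vertices are proportional to $\ddot{\bar\chi}_l$, so by counting they fill the antilinear intervals. After two integrations by parts, each gives $\im W_v^2(Q_v\cdot H)\bar\chi_l$, with $W_v\neq0$ by (ii). A two-minus vertex gives $\im(Q_v\cdot H)\chi_l$ from its phase. The component is therefore the pairing of the test functions with a finite sum
\begin{equation}\label{expsum}
\sum C\,\exp\Big(\im\sum_lW_{v(l)}u_l\Big)
\end{equation}
over diagrams and placements $l\mapsto v(l)$ of their vertices. The coefficients $C$ are constant on $U_1\times\dots\times U_s$.

Distinct terms of \eqref{expsum} have distinct lists of frequencies. Indeed, by (ii), $W_v$ determines the blocks at $v$, so the list determines the tree and the placement. The placement fixes the number of negative half-edges at each vertex. This fixes the internal helicities, working inward from the external legs.

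The exponentials in \eqref{expsum} are thus linearly independent. The term belonging to $\Gamma$ has $C\neq0$, which contradicts \eqref{alt}. \qed

\subsection{Proof of Theorem~\ref{imp}}

The equations of \eqref{lc} are first order in $u$ and contain no derivative of the profile. Hence $a$ is continuous in the impulsive limit.

Put $m=n-1$ and $I=\{1,\dots,m\}$. On subsets of $I$ we have $c=0$, so $b$ is a free field on each side of the jump. All these subsets have positive $p$, so the composite modes of $b$ vanish for $u>0$. By \eqref{a}, the colour-ordered modes of $a$ at $u=0$ are
\begin{equation}\label{aout}
a_{i\cdots j}=\frac{p_i+\dots+p_j}{\zeta^{\rm out}_{i,i+1}\cdots\zeta^{\rm out}_{j-1,j}}\,.
\end{equation}

By \eqref{lsz}, $\cA_n=\im P_m\,b_I(0^-)$. To find $b_I(0^-)$, use $h$ with the `in' kinematics. The only term of $h_I$ singular at $\xi=\zeta_I=\zeta_n$ is $b_I/(\zeta_I-\xi)$. Evaluating \eqref{lax} at this value of $\xi$ gives
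\[
P_m\,b_I=(ah)_I\,,\qquad h_{j+1\cdots m}=-\frac{(ah)_{j+1\cdots m}}{d_j}\,.
\]
Iterating, and inserting \eqref{aout}, we obtain
\begin{equation}\label{cuts}
\cA_n=\im\sum_{R\subset\{1,\dots,m-1\}}\;\prod_{j\in R}\frac{-1}{d_j}\;\prod_{j\notin R}\frac1{\zeta^{\rm out}_{j,j+1}}\;\prod_{J}p_J\,,
\end{equation}
where $J$ runs over the blocks made by cutting $1\cdots m$ after each $j\in R$.

The matrix $\min(P_j,P_l)$ on $R\cup\{m\}$ has determinant $\prod_Jp_J$, as one sees by subtracting consecutive rows. The Schur complement of its last entry is the submatrix $G_R$. Hence $\prod_Jp_J=P_m\det G_R$. Since $P_m=-p_n$, equation \eqref{cuts} is the expansion of \eqref{impdet} in principal minors. \qed

\subsection{Proof of Theorem~\ref{grav}}

We use one result from the literature. Consider the self-dual space-time generated by a superposition of positive helicity modes, with flat momenta $k_i$ and amplitudes $\varepsilon_i$. The amplitude for two negative helicity gravitons on it, which generates the MHV amplitudes, is
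\begin{multline}\label{gen}
\langle1\,2\rangle^6\int\d^4x\;\e^{\im(k_1+k_2)\cdot x}\\
\times\sum_{\rm trees}\;\prod_{{\rm edges}\ ij}\frac{[i\,j]}{\langle i\,j\rangle}\;\prod_i\varepsilon_i\,\e^{\im k_i\cdot x}\rho_i^{\deg i-2}\,.
\end{multline}
The vertices run over the modes, with the usual symmetry factors, and the brackets are undressed. This is the tree expansion of the twistor sigma model, derived from general relativity in~\cite{AMSsigma,AMSgrav}. Its multilinear terms give the tree formula of~\cite{BDPR,NSVW}.

Take the modes to be gravitons $3,\dots,n$ together with the Fourier components of the wave. The latter have spinors $\lambda=(0,1)$ and $\tilde\lambda=(0,\omega)$, so $\rho=1$. No edge joins two of them, because their dotted spinors are parallel and their twistor Hamiltonians Poisson commute. An edge to graviton $j$ has weight $\omega p_j$.

Conservation of $p$ and $\kappa$ gives $\sum_{j\geq3}p_j\rho_j=Q$. If $g(\omega)$ is the amplitude of a wave mode, the univalent wave vertices therefore exponentiate to $\exp\big(Q\int\d\omega\,\omega g\,\e^{\im\omega u}\big)$. Matching this to the Volkov exponent fixes the normalisation
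\begin{equation}\label{g}
\int\d\omega\;\omega\,g(\omega)\,\e^{\im\omega u}=\im\,\Phi(u)\,.
\end{equation}
A wave vertex of valence $d\geq2$ then has weight $(-\im\partial_u)^{d-2}f\,\prod_jp_j$, where the product runs over its neighbours. For $d=2$ this is exactly the dressing of $[i\,j]/\langle i\,j\rangle$, which checks \eqref{g}. The vertices with $d\geq3$ are the tails. We now sum all wave vertices at once.

Fix $m$ wave vertices with frequencies $\omega_a$, and let $\Omega=\sum_a\omega_a$. By the matrix-tree theorem, applied as in~\cite{FH}, the tree sum is $\rho_3^{-2}$ times the determinant of
\[
\begin{pmatrix}
\mathbb{L}_{ij}(0)+\delta_{ij}\,\Omega\,p_i/\rho_i & \;-p_i\,\omega_b\\[2pt]
-\omega_a\,p_j & \;\delta_{ab}\,\omega_aQ
\end{pmatrix},
\]
with $4\leq i,j\leq n$. The Schur complement of the lower block is
\[
\mathbb{L}_{ij}(0)+\frac{\Omega}{Q}\Big(\delta_{ij}\,\frac{Qp_i}{\rho_i}-p_ip_j\Big)=\mathbb{L}_{ij}(\Omega/Q)\,,
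\]
by \eqref{Lap}. The tree sum is therefore $\cT(\Omega/Q)\prod_a(\omega_aQ)$.

Integrate over the frequencies using \eqref{g}, and sum over $m$ with weight $1/m!$. The total frequency $\Omega$ becomes $-\im\partial_u$, and
\begin{equation}\label{op}
\mathcal{M}_n=\langle1\,2\rangle^6\int\d u\;\e^{\im Wu}\;\cT\Big(\frac{-\im\partial_u}{Q}\Big)\,\e^{\im Q\Phi(u)}\,.
\end{equation}
The series is that of an exponential, so it converges at any field strength. Since $\cT$ is a polynomial, the integrand is local in $\Phi$. The identity therefore holds for every smooth profile, whether or not it has a Fourier transform.

Finally, $\cT(s)-\cT(f_*)$ is divisible by $s-f_*$, and for any function $\psi$,
\[
\e^{\im Wu}\Big(\frac{-\im\partial_u}{Q}-f_*\Big)\psi=-\frac{\im}{Q}\,\partial_u\big(\e^{\im Wu}\psi\big)\,.
\]
So the integrands of \eqref{op} and \eqref{gr} differ by a total derivative. Outside the wave its primitive is a polynomial in $u$ times $\e^{\im(Wu+Q\Phi)}$, which vanishes at the ends of the contour. \qed

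\section{Discussion}

Formula \eqref{master} removes both restrictions on the gluon result of~\cite{AMS}: the helicities are arbitrary and the wave need not be self-dual. It also shows what self-duality contributes. The change of variables that makes the self-dual sector free in a trivial background can be performed at each instant in any plane wave. It is independent of time when the wave is self-dual. Otherwise its time derivative leaves the one-minus vertices, and Theorem~\ref{count} shows that their integrals cannot in general be removed.

In gravity, the tails combine with the time dependence of the dressed brackets into a total derivative. The MHV amplitude on a SDPW then has the same form in both theories: a flat-space rational function times a Volkov integral.

Our results have definite limits. They hold at tree level and for generic kinematics, and the gauge background is Cartan-valued. Theorem~\ref{main} computes the N$^k$MHV gluon amplitudes on a SDPW, but we have not shown that the twistor integrals conjectured in~\cite{AMSglue} equal them. Theorem~\ref{grav} covers only the MHV sector on self-dual waves.

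A natural next step is to include quarks, which would connect \eqref{master} to multi-particle processes in strong field QED and QCD. Another is to allow backgrounds with transverse structure. The two kinds of denominator in \eqref{impdet} appear in the lightfront wavefunctions and fragmentation amplitudes of~\cite{MS}. This suggests looking for an all-multiplicity version of gluon splitting in a shockwave~\cite{IaLa}.

\end{document}
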